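\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbf F}
\newcommand{\m}{\mathfrak m}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Concentration on Minimal Submanifolds for a Singularly Perturbed Neumann Problem without a Gap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of $\ve^2\Delta u-u+u^p=0$ with Neumann boundary condition in a smooth bounded domain $\Omega\subset\R^N$, for subcritical $p$. Let $\Gamma$ be a minimal submanifold of any dimension and codimension which meets $\partial\Omega$ orthogonally and satisfies a {\em rigidity condition}. We construct, for {\em every} small $\ve$, a solution whose spikes equidistribute on $\Gamma$ and which is exponentially small away from $\Gamma$. The rigidity condition follows from the usual non-degeneracy when $\Gamma$ has no continuous isometries. It also holds for all embedded free boundary minimal hypersurfaces of a ball, which are degenerate. The same construction shows that in {\em every} smooth bounded domain, for every $1\le k\le N-1$ and every small $\ve$, there is a solution with a $k$-dimensional concentration set, as conjectured by W.-M. Ni.
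\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{P}
\ve^2\Delta u-u+u^p=0,\quad u>0\quad\mbox{in }\Omega,\qquad \frac{\partial u}{\partial\n}=0\quad\mbox{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a smooth bounded domain with inward normal $\n$. Throughout, $1<p<\frac{N+2}{N-2}$, with $1<p<\infty$ if $N=2$.

\subsection{Background and assumptions}

Problem \eqref{P} comes from models of chemotaxis and of pattern formation. Lin, Ni and Takagi \cite{LNT} and Ni and Takagi \cite{NT} showed that its least-energy solutions concentrate at a boundary point. Solutions with many interior spikes were built by Lin, Ni and Wei \cite{LNW}.

The {\em concentration set} of a family $u_\ve$ is the set of points in no neighborhood of which $u_\ve\to0$ uniformly. Ni conjectured that for each $1\le k\le N-1$ and small $\ve$ there are solutions with a $k$-dimensional concentration set; see \cite{Ni} and the account in \cite{ACW}.

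For sets lying on the boundary, Malchiodi and Montenegro \cite{MalMon} obtained concentration on the whole of $\partial\Omega$. Malchiodi \cite{Mal} and Mahmoudi and Malchiodi \cite{MM} treated non-degenerate minimal submanifolds of $\partial\Omega$. For sets crossing the domain, Wei and Yang \cite{WY} treated a non-degenerate segment orthogonal to $\partial\Omega$ when $N=2$. The work closest to ours is that of Guo and Yang \cite{GY}. Their theorem concerns a non-degenerate minimal disk orthogonal to $\partial\Omega$ when $N=3$, and gives concentration along a sequence $\ve_l\to0$. They also remark on an extension to hypersurfaces in higher dimensions.

In all these papers the solution is almost constant along the concentration set. The linearized operator then has eigenvalues crossing zero as $\ve$ decreases, and the resonant values of $\ve$ are excluded.

A second type of solution is known in the plane. Ao, Musso and Wei placed chains of spikes along a segment \cite{AMW1} and along a triple junction \cite{AMW2}, and Ao, Chan and Wei \cite{ACW} along a boundary arc. In domains without symmetry, we know of no earlier result on concentration sets of dimension $2\le k\le N-1$ that holds for all small $\ve$.

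Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is smooth in a collar $\{|d|<d_0\}$, where we put $\n=\nabla d$. Let $\g$ be the space of Killing fields of $\R^N$ tangent to $\partial\Omega$; for most domains $\g=\{0\}$. Our assumptions are as follows.

\medskip\noindent{\bf (A1):} $\Gamma\subset\overline\Omega$ is a smooth, compact, connected, embedded minimal submanifold of dimension $k$, with $\partial\Gamma=\Gamma\cap\partial\Omega$, and its inward conormal $\tau$ equals $\n$. We allow $1\le k\le N$; the case $k=N$ means $\Gamma=\overline\Omega$.

\medskip\noindent{\bf (A2):} $\Gamma$ is {\em rigid}: every smooth $V:\Gamma\to\R^N$ such that
\begin{equation}\label{flex}
\begin{gathered}
\xi\cdot\partial_\xi V=0\ \mbox{ for all }\xi\in T\Gamma,\qquad \Delta^\Gamma V=0\ \mbox{ in }\Gamma,\\
V\cdot\n=0,\qquad \partial_\tau V=(D^2d)V\ \mbox{ on }\partial\Gamma,
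\end{gathered}
\end{equation}
is the restriction of an element of $\g$.

\medskip
Recall that $\Gamma$ is {\em non-degenerate} if no nonzero normal field solves the linearization of the free boundary minimal surface problem. This is the hypothesis of \cite{GY}. Condition (A2) concerns only those Jacobi fields that come from infinitesimal {\em isometric} deformations, and it permits those produced by symmetries of $\Omega$. Lemma \ref{examples} compares the two conditions.

\subsection{The profile function $U$}

Let $U$ be the positive radial decaying solution of $\Delta U-U+U^p=0$ in $\R^N$. We use two classical facts \cite{GNN,Kw,NT}. First, $U(r)\sim cr^{-(N-1)/2}e^{-r}$ and $U'/U\to-1$ as $r\to\infty$. Second, the bounded solutions of $\Delta\phi-\phi+pU^{p-1}\phi=0$ in $\R^N$ are spanned by the partial derivatives of $U$.

The interaction of two spikes at distance $r$ is measured by
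$$\Psi(r)=-\frac{d}{dr}\int_{\R^N}U^p(x)\,U(x-re_1)\,dx .$$
By the equation for $U$ and dominated convergence, as $r\to\infty$,
\begin{equation}\label{Psi}
\Psi(r)\sim c'r^{-(N-1)/2}e^{-r}\quad(c'>0),\qquad \Psi'/\Psi\to-1,\qquad \Psi''=O(\Psi).
\end{equation}

\subsection{Main Theorems}

We say that a solution $u_\ve$ of \eqref{P} has {\em spike set} $\mathcal P_\ve$ if $\mathcal P_\ve\subset\Omega$ is finite, its points are at distance at least $\ve|\log\ve|$ from each other and from $\partial\Omega$, and for all $y\in\Omega$
\begin{equation}\label{shape}
\Big|u_\ve(y)-\sum_{P\in\mathcal P_\ve}U\Big(\frac{y-P}\ve\Big)\Big|\le\ve,
\qquad u_\ve(y)\le C_0\exp\big[-c_0\,\ve^{-1}\dist(y,\mathcal P_\ve)\big].
\end{equation}
Here $c_0,C_0>0$ depend only on $N$ and $p$. If $\mathcal P_\ve$ converges in the Hausdorff distance, its limit is exactly the concentration set.

\begin{thm}\label{main}
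Assume (A1) and (A2). There is $\ve_0>0$ such that for every $\ve\in(0,\ve_0)$ problem \eqref{P} has a solution $u_\ve$ with a spike set $\mathcal P_\ve$. As $\ve\to0$,
$$\mathcal P_\ve\to\Gamma\ \mbox{ in the Hausdorff distance},\qquad
(\ve|\log\ve|)^k\sum_{P\in\mathcal P_\ve}\delta_P\ \rightharpoonup\ c_k\,\mathcal H^k|_\Gamma ,$$
where $c_k>0$ depends only on $N,k,p$.
\end{thm}

By \eqref{shape}, the energy density $\ve^{k-N}|\log\ve|^ku_\ve^{p+1}$ also converges to a positive multiple of $\mathcal H^k|_\Gamma$.

\begin{cor}\label{cor}
Assume (A1). The conclusion of Theorem \ref{main} holds if $\Gamma$ is non-degenerate and has a finite isometry group. It also holds if $\Omega$ is a ball and $k=N-1$.
\end{cor}

In a ball the rotations make every such hypersurface degenerate. In the ball of $\R^3$ every compact orientable surface with boundary occurs as a $\Gamma$, by \cite{KKMS}.

The next result gives Ni's conjecture for subcritical $p$, with no hypothesis on the domain.

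\begin{thm}\label{ni}
Let $\Omega$ be any smooth bounded domain and $1\le k\le N-1$. There is a compact connected set $\Gamma^*\subset\overline\Omega$, the union of a smoothly embedded closed $k$-cell and finitely many segments, with the following property. For every small $\ve$, problem \eqref{P} has a solution with a spike set $\mathcal P_\ve$ of cardinality comparable to $(\ve|\log\ve|)^{-k}$, and $\mathcal P_\ve\to\Gamma^*$ in the Hausdorff distance as $\ve\to0$.
\end{thm}

Compared with \cite{GY}, Theorem \ref{main} removes the restrictions on $\ve$, on the dimension and codimension, and on the topology, and it admits degenerate $\Gamma$. It does not formally contain the theorem of \cite{GY}, for three reasons. Our solutions are arrays of spikes, not layers with a one-dimensional profile. We need $p$ subcritical. And we do not cover a non-degenerate $\Gamma$ with a continuous group of isometries that $\Omega$ does not share. We do not know whether layers with the one-dimensional profile exist for all small $\ve$.

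Here are the main difficulties. The force between two spikes depends exponentially on their distance, so a regular lattice of spikes cannot be bent onto a curved $\Gamma$ and stay balanced. A straight chain of spikes, however, can carry almost any prescribed force. We therefore approximate $\Gamma$ by a finite net of segments in exact equilibrium, and put a chain on each segment. Chains meeting at an angle below $60^\circ$ would interfere. We remove small angles by splitting the segments into bundles, according to an acute triangulation of the diagram of forces. Chains are also very stiff along their length, which is why only isometric Jacobi fields matter. Finally, the net carries a hierarchy of much weaker chains. These fill $k$-dimensional blocks and contain almost all the spikes.

Building solutions along balanced graphs is an idea of Kapouleas \cite{Kap} for surfaces of constant mean curvature. For spikes it is used in \cite{Mal09,AMW1,AMW2}, and for general planar networks by Ao, Musso, Pacard and Wei \cite{AMPW}. Our reduction follows the method of \cite{LNW}. We also use the two-point finite volume scheme \cite{EGH}, Maxwell's reciprocal diagrams, and the acute triangulation theorem of Burago and Zalgaller.

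The paper is organized as follows. Section \ref{s2} discusses (A2) and moves $\Gamma$ away from the boundary. Section \ref{s3} introduces nets and removes their small angles. Section \ref{s4} constructs nets near $\Gamma$. Section \ref{s5} reduces \eqref{P} to a balance of forces, which is solved in Section \ref{s6}. The linear theory is in the Appendix.

\section{Geometric Formulation of the Problem}\label{s2}

\subsection{The rigidity condition}

\begin{lem}\label{examples}
Under (A1), condition (A2) holds in each of the following cases.
\begin{enumerate}
\item $\Gamma$ is non-degenerate, and every Killing field of $\Gamma$ tangent to $\partial\Gamma$ is the restriction of an element of $\g$.
\item $\Omega$ is a ball and $k=N-1$.
\item $\Gamma=\overline\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ solve \eqref{flex}.

(1) The deformation $x+tV$ preserves the metric to first order. So the mean curvature vector varies by $\Delta^\Gamma V$ and the conormal by $\partial_\tau V$, while $d$ varies by $V\cdot\n$ and $\n$ by $(D^2d)V$. Thus $V$ solves the linearized free boundary problem. Its tangential part is tangent to $\partial\Gamma$ and generates reparametrizations, so it solves that problem too. Hence the normal part is a solution, and vanishes. Therefore $V$ is a Killing field of $\Gamma$ tangent to $\partial\Gamma$.

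(2) Take the unit ball. The function $V\cdot x$ vanishes on $\partial\Gamma$, and $\Delta^\Gamma(V\cdot x)=2\dv_\Gamma V=0$. Hence $V\cdot x\equiv0$, and $x\cdot\partial_\xi V+\xi\cdot V=0$ for tangent $\xi$. Suppose that $x$ is transversal to $\Gamma$ somewhere. Near such a point these identities say that $tx\mapsto tV(x)$ is a Killing field on an open subset of $\R^N$. Being homogeneous, it is an infinitesimal rotation $Y$. The harmonic map $V-Y$ vanishes on an open subset of $\Gamma$, hence everywhere. If instead $x$ is everywhere tangent, then $\Gamma$ is a smooth cone, that is, an equatorial ball. There $\Delta V=0$ and the boundary condition $\partial_rV=V$ force $V$ to be linear. Since $V\cdot x=0$, it extends to an infinitesimal rotation.

(3) Here $V$ is a Killing field of $\Omega$ tangent to $\partial\Omega$.
\end{proof}

Thus Corollary \ref{cor} follows from Theorem \ref{main}.

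\subsection{Moving $\Gamma$ away from the boundary}

Write $M$ for the manifold underlying $\Gamma$. Let $\g_\Gamma\subset\g$ be a complement of the fields that vanish on $\Gamma$. The {\em strain} of $V:M\to\R^N$ along an embedding $X$ is the quadratic form $e_X(V)(\xi)=\partial_\xi X\cdot\partial_\xi V$.

\begin{lem}\label{push}
Assume (A1), (A2) and $k\ge2$. For every small $\rho>0$ there are a smooth metric on $M$, positive functions $a\in C^\infty(M)$ and $b\in C^1(\partial M)$, and a $C^{2,\alpha}$ embedding $X:M\to\Omega$, with the following properties. Gradients and integrals refer to the new metric.
\begin{enumerate}
\item $X$ tends to the inclusion in $C^2$ as $\rho\to0$. We have $d(X)=\rho$ on $\partial M$ and $d(X)>\rho$ elsewhere.
\item $\int_Ma\langle\nabla X,\nabla V\rangle+\int_{\partial M}b\,\n(X)\cdot V=0$ for all $V\in H^1(M;\R^N)$.
\item Let $\mathcal K\subset C^2(M;\R^N)$ be the finite-dimensional kernel of the form
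$$Q(V,\phi)=\int_Ma\langle\nabla V,\nabla\phi\rangle+\int_{\partial M}b\,D^2d(X)(V,\phi)$$
on $H^1$. If $V\in\mathcal K$, $e_X(V)=0$, and $\n(X)\cdot V=0$ on $\partial M$, then $V=Y(X)$ for some $Y\in\g_\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
We work first in the induced metric of $\Gamma$. Consider the problem
$$\Delta^\Gamma V=0\ \mbox{ in }\Gamma,\qquad V\cdot\n=0,\quad \partial_\tau V-(D^2d)V\parallel\n\ \mbox{ on }\partial\Gamma .$$
It is elliptic and formally self-adjoint, with a Dirichlet condition for one component and Robin conditions for the others. Let $\mathcal K_0$ be its kernel, and $\mathcal S$ the finite-dimensional space of strains of elements of $\mathcal K_0$. We solve for $(X,b,S,Y)\in C^{2,\alpha}\times C^{1,\alpha}(\partial\Gamma)\times\mathcal S\times\g_\Gamma$ the system
\begin{equation}\label{sys}
\begin{gathered}
-\dv\big((I+S)\nabla X\big)+Y(X)=0\ \mbox{ in }\Gamma,\\
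\partial_{(I+S)\tau}X-b\,\n(X)=0,\qquad d(X)=\rho\ \mbox{ on }\partial\Gamma .
\end{gathered}
\end{equation}
For $\rho=0$ the point $(\mathrm{id},1,0,0)$ is a solution. The derivative there is
$$(V,\dot b,S,Y)\mapsto\big(-\Delta^\Gamma V-\dv(S\nabla x)+Y,\ \ \partial_\tau V-(D^2d)V+S\tau-\dot b\,\n,\ \ V\cdot\n\big).$$
We claim it is onto. The third component can be prescribed through $V$, and the $\n$-part of the second through $\dot b$. By the Fredholm alternative it remains to show that $K\in\mathcal K_0$ vanishes if
$$\int_\Gamma\big(\langle S,e_{\rm id}(K)\rangle+Y\cdot K\big)=0\qquad\mbox{for all }S\in\mathcal S,\ Y\in\g_\Gamma .$$
Such a $K$ has zero strain. Hence $\n\cdot(\partial_\tau K-(D^2d)K)=\tau\cdot\partial_\tau K=0$, and $K$ solves \eqref{flex}. By (A2) it lies in $\g_\Gamma$, to which it is orthogonal. So $K=0$.

The implicit function theorem gives, for small $\rho$, a nearby solution of \eqref{sys} at which the derivative is still onto. Testing with $Y(X)$ gives $\int|Y(X)|^2=0$, because $DY$ is skew and $Y\cdot\n=0$ in the collar. So $Y=0$. Take $(I+S)^{-1}$ as the new metric, and absorb the ratios of the volume elements into $a$ and $b$. This gives (2). Part (1) holds because $\partial_\tau d(X)$ is close to $1$.

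In (3), the fields $Y(X)$ themselves satisfy the hypotheses, so we may assume $V\perp\g_\Gamma(X)$ in the induced metric. Pair the first two equations of \eqref{sys} with $V$ in the weak sense. The derivatives of this pairing in $X$, $b$, $S$ and $Y$ all vanish. Since the derivative of the system is onto, $V=0$.
\end{proof}

\section{Frameworks and Nets}\label{s3}

\subsection{Rigid frameworks}

A {\em framework} is a finite connected graph with vertices placed at points $q_v\in\Omega$ and with edge weights $w_{uv}>0$. Some vertices, called {\em anchors}, satisfy $d(q_v)<d_0$ and carry a weight $\beta_v>0$. We require that $q$ be a critical point of
$$\mathcal T(q)=\frac12\sum_{\rm edges}w_{uv}|q_u-q_v|^2+\sum_{\rm anchors}\beta_v\,d(q_v).$$
The {\em stub} of an anchor is the segment from $q_v$ to the nearest point of $\partial\Omega$. Edges, viewed as segments, and stubs are called {\em bars}. The {\em pull} of a bar at $v$ is $w_{uv}(q_u-q_v)$ or $-\beta_v\n(q_v)$, and its norm is the {\em force} $F$ of the bar. Criticality means that the pulls at each vertex add up to zero. At this stage bars may cross or overlap, and edges may have length zero.

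A {\em Jacobi flex} is a vector $V=(V_v)$ such that $D^2\mathcal T(q)V=0$, $(q_u-q_v)\cdot(V_u-V_v)=0$ on edges, and $\n(q_v)\cdot V_v=0$ at anchors. For $Y\in\g$, the vector $Y(q)=(Y(q_v))_v$ is a Jacobi flex. The framework is {\em rigid} if there are no others.

Fix masses $\mu_v>0$ and a subspace $\g'\subset\g$ on which $Y\mapsto Y(q)$ is injective. Put
$$\mathcal F(q,w,\beta,Y)=\nabla\mathcal T(q)+\big(\mu_vY(q_v)\big)_v,\qquad Y\in\g'.$$

\begin{lem}\label{onto}
Every zero of $\mathcal F$ has $Y=0$, and so is a framework. If $D\mathcal F$ is onto there, the framework is rigid. The converse holds if $\g'(q)=\g(q)$.
\end{lem}

\begin{proof}
Since $\mathcal T$ is invariant under the flow of $Y$, we have $\mathcal F\cdot Y(q)=\sum\mu_v|Y(q_v)|^2$. The vectors orthogonal to the range of $D\mathcal F$ are exactly the Jacobi flexes that are $\mu$-orthogonal to $\g'(q)$.
\end{proof}

We shall modify rigid frameworks in two ways.

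\begin{lem}\label{add}
Let $u,v$ be vertices of a rigid framework and $0<\theta<1$. Add a vertex joined to $u$ and $v$ with weights $s(1-\theta)$ and $s\theta$. For small $s>0$ this graph carries a rigid framework. As $s\to0$ the old positions and weights converge to the given ones, and the new vertex tends to $(1-\theta)q_u+\theta q_v$.
\end{lem}

\begin{proof}
Give the new vertex $y$ the mass $s$ and divide its equation by $s$. It becomes $y-(1-\theta)q_u-\theta q_v+Y(y)=0$. At $s=0$ the other equations are the old ones, so the system has a zero with surjective derivative. Apply the implicit function theorem and Lemma \ref{onto}.
\end{proof}

For the second operation, split each bar into {\em strands} carrying positive fractions $\theta_j$ of its weight, with $\sum\theta_j=1$. A {\em cluster} at $v$ is a finite connected graph, with nodes $y_\alpha\in\R^N$ and weights $\hat w_{\alpha\alpha'}>0$, together with an attachment of each strand at $v$ to a node. We require at every node
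\begin{equation}\label{cluster}
\sum_{\alpha'}\hat w_{\alpha\alpha'}(y_{\alpha'}-y_\alpha)+\sum_{j\ {\rm attached\ to}\ \alpha}\theta_jf_j=0,
\end{equation}
where $f_j$ is the pull at $v$ of the bar containing strand $j$. A single node is always a cluster.

\begin{lem}\label{blow}
Let a cluster be given at each vertex of a rigid framework. For small $s>0$ there is a rigid framework whose bars are the strands and the cluster edges, and whose vertices are $q_v(s)+s\,y_\alpha(s)$, with $q_v(s)\to q_v$ and $y_\alpha(s)\to y_\alpha$ as $s\to0$.
\end{lem}

\begin{proof}
Give the cluster edges the weights $\hat w/s$. Distribute $\mu_v$ among the nodes of its cluster, and keep the mean of the $y_\alpha$ in each cluster fixed. In the variables $(q,y,w,\beta,Y)$ the new map $\mathcal F$ is smooth up to $s=0$, where it vanishes by \eqref{cluster}. At $s=0$ its sums over the clusters give the old map $\mathcal F$. Its derivative in $y$ consists of the graph Laplacians of the clusters, which map onto the vectors with zero sum on each cluster. So the derivative is onto, and we conclude as before.
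\end{proof}

\subsection{Removing the small angles}

A {\em net} is a framework whose vertices are distinct, whose edges lie in $\Omega$, and in which two bars meet at most in a common vertex. It is {\em obtuse} if any two bars at a vertex form an angle greater than $90^\circ$.

We use the following theorem of Burago and Zalgaller \cite{BZ}; see also \cite{Sar} and the Main Theorem of \cite{Bru}. {\em A finite complex of Euclidean triangles, glued isometrically along sides, has a refining triangulation all of whose triangles are acute.}

\begin{prop}\label{obtuse}
Let $\mathcal N_0$ be a rigid net with at least three bars at each vertex. There are rigid obtuse nets arbitrarily close to $\mathcal N_0$, in the following sense. Each bar of $\mathcal N_0$ is replaced by a bundle of one or more bars with almost the same endpoints, and all other bars are arbitrarily close to vertices of $\mathcal N_0$.
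\end{prop}

\begin{proof}
We start with a remark on Lemma \ref{blow}. Draw each cluster together with a ray for each strand, issuing from its node in the direction of its pull. Suppose that these drawings have no crossings. Then for small $s$ the new framework is a net, provided that strands of the same bar are disjoint. Indeed, strands of different bars at $v$ have distinct limiting directions, so they could only meet within $O(s)$ of $q_v(s)$. That region, dilated by $1/s$, converges to the drawing.

{\bf Step 1.} Suppose that $v$ has at least four bars. Let $f_1,f_2$ be the two pulls at $v$ that form the smallest angle. The planar sector they span contains no other pull. Take the cluster with nodes $0$ and $f_1+f_2$, joined with weight $1$. Attach the first two bars to $f_1+f_2$ and the others to $0$. Use single nodes at the other vertices, and split no bar. Then \eqref{cluster} holds and there are no crossings. So $v$ is replaced by a vertex with three bars and a vertex with one bar fewer than $v$. After finitely many steps all vertices have three bars.

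{\bf Step 2.} The three pulls at $v$ have distinct directions and zero sum, so they span a plane. In this plane let $T_v$ be a triangle whose sides have the pulls as outer normals and the forces as lengths. An edge $uv$ corresponds to a side of $T_u$ and a side of $T_v$ of equal length, both orthogonal to the edge. Orient them by unit vectors $\xi_u,\xi_v$ with $\xi_u\cdot\xi_v\ge0$, and glue them preserving the orientation. Take an acute refinement of the resulting complex, which can first be made simplicial by subdivision.

The nodes of the cluster at $v$ are the circumcenters of the small triangles in $T_v$. Each lies inside its triangle. Join the nodes of adjacent triangles, with force equal to the length of the common side. Split each bar into strands according to the subdivision of its side, and attach each strand to the node of the adjacent small triangle. The pulls at a node are then the outer normals of its triangle, multiplied by the side lengths. They add up to zero, which is \eqref{cluster}, and they form obtuse angles. Inside each small triangle the drawing joins the circumcenter to the three midpoints. Outside $T_v$ it consists of rays normal to $\partial T_v$. So it has no crossings.

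It remains to separate two strands $i\ne j$ of one bar. Let $t_i\ne t_j$ be the positions of the corresponding midpoints along the side. For an edge $uv$, take components orthogonal to $q_v(s)-q_u(s)$. At the fraction $\theta$ of the length, the two strands differ by
$$s\big[(t_j-t_i)\big((1-\theta)\xi_u+\theta\xi_v\big)+o(1)\big].$$
This is nonzero since $\xi_u\cdot\xi_v\ge0$. Two strands of a stub start on different normal lines to $\partial\Omega$, and such lines are disjoint in the collar.
\end{proof}

\section{Approximation of $\Gamma$ by Nets}\label{s4}

In this section $k\ge2$, and we fix $\rho<d_0/2$ and the data of Lemma \ref{push}. Constants do not depend on the mesh size $\delta$.

\subsection{A finite volume scheme}

By Nash's theorem, regard $M$ with its new metric as a submanifold of some Euclidean space. Fix a large constant $C_*$, and take a maximal $C_*\delta$-separated set of centers at distance at least $C_*\delta$ from $\partial M$. At each center choose an orthonormal tangent basis $(\xi_l)$. Within distance $C_*\delta/3$ of the center place, for each of the directions $\xi_l$ and $(\xi_l+\xi_{l'})/\sqrt2$ with $l<l'$, a {\em special pair} of points of $M$. The two points are at distance exactly $\delta$ and have this direction up to $O(\delta)$. Different pairs are at least $\delta$ apart. Extend these points to a maximal $\delta$-separated set $\{x_i\}\subset M$.

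Let $M_i\subset M$ be the Voronoi cells for the Euclidean distance. They have diameter at most $2\delta$, volume comparable to $\delta^k$, and boundedly many neighbors. The bisectors of neighbors are transversal to $M$, so the cells have finite perimeter. Let $M_{ij}$ be the common reduced boundary of $M_i$ and $M_j$ inside $M$. Its conormal is $(x_j-x_i)/|x_j-x_i|+O(\delta)$. Define
$$w_{ij}=\frac1{|x_i-x_j|}\int_{M_{ij}}a\le C\delta^{k-2},\qquad \beta_i=\int_{\partial M}b\,\mathbf 1_{M_i},$$
the last integral in the sense of traces. For a special pair we have $w_{ij}\ge c\delta^{k-2}$. Indeed, all other $x_l$ are at distance at least $\sqrt3\,\delta/2$ from its midpoint, so $M_i\cup M_j$ contains the part of $M$ within $\delta/10$ of that midpoint.

We identify a family $V=(V_i)$ with the function equal to $V_i$ on $M_i$. In discrete expressions a continuous function stands for its values at the $x_i$. Write $[V]=V_j-V_i$. With sums over unordered pairs, put
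$$a_\delta(V,\phi)=\sum w_{ij}[V]\cdot[\phi],\qquad \|V\|_\delta^2=a_\delta(V,V)+\|V\|^2_{L^2(M)},$$
$$\|V\|_{BV}=\|V\|_{L^1(M)}+\sum\delta w_{ij}\,|[V]|,\qquad e_{ij}(V)=\delta^{-2}[X]\cdot[V].$$
Let $\m$ be the sum of the volume measures of $M$ and $\partial M$.

\begin{lem}\label{fv}
The following statements hold.
\begin{enumerate}
\item $\|V\|_{L^r(\m)}\le C\|V\|_\delta$ for $r=2+1/k$, and $\|V\|_{BV}\le C\,\m(V\ne0)^{1/2}\|V\|_\delta$.
\item For $\phi\in C^2$, with $\nu$ the outer conormal of $\partial M$,
$$\Big|a_\delta(\phi,V)+\int_M\dv(a\nabla\phi)\cdot V-\int_{\partial M}a\,\partial_\nu\phi\cdot V\Big|\le C\delta\|\phi\|_{C^2}\|V\|_{BV}.$$
\item If $\delta\to0$ and $\|V\|_\delta\le C$, then a subsequence converges in $L^2(\m)$ to some $V_0\in H^1$, and $a_\delta(\phi,V)\to\int a\langle\nabla\phi,\nabla V_0\rangle$ for all $\phi\in C^2$.
\item $\sum\delta^2w_{ij}\,e_{ij}(\phi)^2\ge c\int_M|e_X(\phi)|^2-C\delta\|\phi\|_{C^2}^2$ for $\phi\in C^2$.
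\end{enumerate}
\end{lem}

\begin{proof}
Our $BV$ norm is comparable to the usual one. So it controls the norms of $L^{k/(k-1)}(M)$ and $L^1(\partial M)$, and bounded sets are precompact in $L^1(M)$. Since $\sum_j\delta^2w_{ij}\le C|M_i|$, the Cauchy--Schwarz inequality gives the second part of (1). It also gives
$$\big\||V|^r\big\|_{BV}\le C\big\||V|^{r-1}\big\|_{L^2(M)}\|V\|_\delta\qquad(r\ge2).$$
Taking $r=2$ we get
\begin{equation}\label{trace}
\|V\|^2_{L^{2k/(k-1)}(M)}+\|V\|^2_{L^2(\partial M)}\le C\|V\|_{L^2(M)}\|V\|_\delta .
\end{equation}
Taking next $r=2+1/k$ gives the first part of (1).

For (2), apply the divergence theorem on each cell. The flux of $a\nabla\phi$ through $M_{ij}$ equals $w_{ij}([\phi]+O(\delta^2\|\phi\|_{C^2}))$.

In (3), compactness in $L^1$ and \eqref{trace} give a limit $V_0$ in $L^2(M)$. For a smooth vector field $\xi$ supported in the interior, $|\int V\dv\xi|\le C\|\xi\|_{L^2}+o(1)$. Thus $V_0\in H^1$. Convergence on $\partial M$ follows by applying \eqref{trace} to $V-\phi$, with $\phi$ smooth and close to $V_0$ in $H^1$. The last assertion follows from (2).

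For (4), keep only the special pairs. Their directions determine a quadratic form, so the sum dominates a Riemann sum for the integral.
\end{proof}

\subsection{A rigid framework near $\Gamma$}

Put $X_i=X(x_i)$ and $\n_i=\n(X_i)$. For $K\in\mathcal K$, let $Y_K\in\g_\Gamma$ be such that $Y_K(X)$ is the $L^2$ projection of $K$ onto $\g_\Gamma(X)$. Define
$$\Pi_\delta(K,V)=\sum\delta^2w_{ij}\,e_{ij}(K)e_{ij}(V)+\sum\beta_i(\n_i\cdot K_i)(\n_i\cdot V_i)+\sum|M_i|\,Y_K(X_i)\cdot V_i .$$
By Lemmas \ref{fv}(4) and \ref{push}(3), for small $\delta$,
\begin{equation}\label{coer}
\Pi_\delta(K,K)\ge c|K|^2\qquad\mbox{for all }K\in\mathcal K.
\end{equation}

\begin{lem}\label{base}
For small $\delta$, the graph with edges $\{w_{ij}>0\}$ and anchors $\{\beta_i>0\}$ carries a rigid framework with positions $q_i=X_i+Z_i$ and weights $\tilde w_{ij},\tilde\beta_i$ such that
\begin{equation}\label{close}
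\|Z\|_\infty+\|Z\|_\delta\le C\delta,\qquad \tilde w_{ij}=(1+O(\delta))w_{ij},\qquad\tilde\beta_i=(1+O(\delta))\beta_i .
\end{equation}
\end{lem}

\begin{proof}
The unknowns are $K\in\mathcal K$ and $Z\perp\mathcal K$ in $L^2(M)$. Set
$$\tilde w_{ij}=w_{ij}(1+e_{ij}(K)),\qquad\tilde\beta_i=\beta_i(1+\n_i\cdot K_i),\qquad Y=Y_K,\qquad\mu_i=|M_i|.$$
Expanding, the equation $\mathcal F=0$ becomes
\begin{equation}\label{lin}
\sum\tilde w_{ij}[Z]\cdot[V]+\sum\beta_iD^2d(X_i)(Z_i,V_i)+\Pi_\delta(K,V)=\mathcal R(V)\qquad\mbox{for all }V.
\end{equation}
Here $-\mathcal R(V)$ is $a_\delta(X,V)+\sum\beta_i\n_i\cdot V_i$ plus quadratic terms of order zero. By Lemmas \ref{push}(2) and \ref{fv}(2),
\begin{equation}\label{R}
|\mathcal R(V)|\le C\big(\delta+\|Z\|_\infty^2+|K|^2\big)\|V\|_{BV}.
\end{equation}
We first treat \eqref{lin} as a linear system, with $\mathcal R$ and weights $\tilde w_{ij}=(1+o(1))w_{ij}$ given.

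{\bf Step 1.} If $|\mathcal R(V)|\le\sigma\|V\|_\delta$, then $\|Z\|_\delta+|K|\le C\sigma$. Otherwise there is a sequence $\delta\to0$ with $\|Z\|_\delta+|K|=1$, $\sigma\to0$, $Z\to Z_0$ and $K\to K_0$. Take $V=K$. The first two terms of \eqref{lin} tend to $Q(Z_0,K_0)=0$, so $K_0=0$ by \eqref{coer}. Smooth test functions now give $Z_0\in\mathcal K$, whence $Z_0=0$. Finally $V=Z$ gives $\|Z\|_\delta\to0$, a contradiction. By counting dimensions, \eqref{lin} is uniquely solvable.

{\bf Step 2.} If $|\mathcal R(V)|\le\sigma\|V\|_{BV}$, then also $\|Z\|_\infty\le C\sigma$. Let $z$ be a component of $\pm Z$, and test with $v=(z-t)_+$, $t\ge0$. Define $r'$ by $1/r+1/r'=1/2$, and put $\Theta=\sigma+\|Z\|_{L^{r'}(\m)}$. Step 1 and Lemma \ref{fv}(1) give
$$\|v\|_\delta^2\le C\sigma\|v\|_{BV}+C\int|Z|\,v\,d\m\le C\,\Theta\,\m(z>t)^{1/2}\|v\|_\delta .$$
Hence $\m(z>t')\le(C\Theta)^r(t'-t)^{-r}\,\m(z>t)^{r/2}$ for $t'>t$. As $r>2$, Stampacchia's iteration yields $\|Z\|_\infty\le C\Theta$. Interpolating $L^{r'}$ between $L^2$ and $L^\infty$, and using Step 1, proves the claim.

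{\bf Step 3.} Freeze $(Z,K)$ in $\tilde w$ and $\mathcal R$, and solve \eqref{lin}. By \eqref{R} this maps the set $\{\|Z\|_\infty+|K|\le\delta^{3/4}\}$ continuously into itself. Brouwer's theorem gives a zero of $\mathcal F$, which satisfies \eqref{close}. There the derivative of $\mathcal F$ in $(Z,K)$ differs from the linear operator in \eqref{lin} by $O(\delta)$, in the norms of Step 1. So it is onto, and Lemma \ref{onto} gives rigidity.
\end{proof}

\subsection{Nets with blocks}

Let $m\ge2$ and $0<\eta\le1/100$. An {\em $m$-dimensional $\eta$-block} of a net is a map $\Phi:\mathcal B=\prod_{j=1}^m[0,\lambda_j]\to\Omega$, affine in each variable, with two properties. First, $|D\Phi-O|\le\eta$ in operator norm, for some linear isometry $O:\R^m\to\R^N$. Second, $\Phi(\mathcal B)$ meets the net exactly in the images of the $2^{m-1}$ edges of $\mathcal B$ parallel to the first axis, and each of these lies in the interior of an edge of the net. We compare measures in the bounded Lipschitz distance.

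\begin{prop}\label{nets}
Let $2\le m\le k$. Let $\{\Sigma\}$ be a finite, possibly empty, family of disjoint closed $m$-simplices in $\{d>\rho\}$ with vertices on $X(M)$. For every small $\eta>0$ there is a rigid obtuse net with finitely many disjoint $m$-dimensional $\eta$-blocks $\Phi$, such that:
\begin{enumerate}
\item the net and the blocks lie within $\rho+\eta$ of $X(M)\cup\bigcup\Sigma$, and $X(M)$ lies within $\eta$ of the net;
\item $\sum\Phi_*(dx)$ is within $\eta$ of $\sum\mathcal H^m|_\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Start from the framework of Lemma \ref{base}. Its edges, called {\em base edges}, have length $O(\delta)$ and lie in $\{d\ge\rho-C\delta\}$. We enlarge it by finitely many applications of Lemma \ref{add}, with errors as small as we wish. In particular \eqref{close} is kept, and the new edges satisfy $\sum F\ell\le\delta$, where $\ell$ denotes length. To {\em draw} the segment between two vertices means to add its midpoint by Lemma \ref{add}. The two new edges are then collinear, by balance.

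{\bf Step 1: the frames of the blocks.} Since $k\ge2$, each anchor is within $O(\delta)$ of a vertex which is not on its normal line. Draw such a segment for each anchor.

Move the vertices of each $\Sigma$ by $O(\delta)$ to points $q_i$. For small $\delta$ the simplices stay disjoint and meet only base edges. These cut $\Sigma$ in finitely many points and segments. As $m\ge2$, they lie in finitely many hyperplanes of the affine span of $\Sigma$. Let $\Sigma'$ be the union of $\partial\Sigma$ and the traces of these hyperplanes on $\Sigma$.

Take the cubes of a fine grid that lie in $\Sigma\setminus\Sigma'$, and shrink them about their centers by a common factor slightly less than one. They are disjoint and fill as much of $\Sigma$ as we wish. Prolong each cube edge parallel to the first grid axis in both directions, until it first meets $\Sigma'$. Call the resulting segments {\em chords}.

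Any point of $\Sigma'$ can be added as a vertex using only edges in $\Sigma'$, up to arbitrarily small errors. Indeed, a point of a facet is an iterated convex combination of the vertices of that facet. Any other point of $\Sigma'$ lies on a segment in $\Sigma'$ with ends on $\partial\Sigma$. In this way add the ends of all chords, and then draw each chord once. Near each cube the framework now consists of $2^{m-1}$ disjoint straight segments, as close as we wish to the chords.

{\bf Step 2: passing to a net.} Identify coinciding vertices, make every crossing point a vertex, and add the forces where bars overlap. The pulls still balance, so we obtain a net. The stub of $q_i$ now ends with a stub of the net, whose anchor $\bar q_i$ satisfies $|\bar q_i-q_i|\le C\delta$.

Every anchor of the net has at least three bars. For an old anchor this was arranged in Step 1. A new anchor is either a crossing point, or a vertex whose edges balance each other and do not run along the new stub; in both cases it has a bar not parallel to the stub. Erase all vertices with exactly two bars, these being collinear with equal forces. Call the result $\mathcal N_0$.

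{\bf Step 3: $\mathcal N_0$ is rigid for small $\delta$.} If not, take a sequence $\delta\to0$ and Jacobi flexes $V$ which do not come from $\g$. Extend $V$ affinely along the edges, and put $V_i=V(q_i)$. Subtracting an element of $\g_\Gamma$, we may assume $(V_i)\perp\g_\Gamma(X)$. For $\phi=V$ and for all $\phi\in C^2(\R^N;\R^N)$, the Jacobi equation reads
\begin{equation}\label{jac}
\sum_S F_S\int_SV'\cdot\phi'+\sum_i\tilde\beta_i\,D^2d(\bar q_i)\big(V(\bar q_i),\phi(\bar q_i)\big)=0 .
\end{equation}
Primes are arclength derivatives. The segment $S$ runs over the base edges, the added edges, and the segments $[q_i,\bar q_i]$ with force $\tilde\beta_i$. We have $\sum F_S\ell_S=O(1)$ over the first kind and $O(\delta)$ over the other two.

If all $V(\bar q_i)$ vanished, \eqref{jac} would give $V=0$. So normalize $\sum\tilde\beta_i|V(\bar q_i)|^2=1$. Then $E=\sum F_S\int_S|V'|^2$ is bounded. By the Cauchy--Schwarz inequality,
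$$a_\delta(V,V)\le(1+C\delta)E,\qquad \sum\tilde\beta_i|V(\bar q_i)-V_i|^2\le C\delta E .$$
Thus $\|V\|_{L^2(\partial M)}$ is bounded. So is $\|V\|_{L^2(M)}$, since otherwise a normalized limit would be a nonzero constant with zero trace. By Lemma \ref{fv}(3) we may assume $V\to V_0$, where
$$\int_{\partial M}b|V_0|^2=1,\qquad \n(X)\cdot V_0=0\ \mbox{ on }\partial M,\qquad V_0\perp\g_\Gamma(X).$$

Fix $\phi\in C^2$. The segments of the last two kinds contribute $O(\delta^{1/2})$ to \eqref{jac}. On a base edge $\phi'$ differs from its mean by $O(\delta)$, and $[\phi(q)]=[\phi(X)]+O(|[Z]|+\delta^2)$. So the base edges contribute $a_\delta(V,\phi\circ X)+O(\delta)$. In the limit $Q(V_0,\phi\circ X)=0$. Since $X$ is an embedding, $V_0\in\mathcal K$.

Now $\phi=V$ gives
$$E\to-\int_{\partial M}b\,D^2d(X)(V_0,V_0)=\int_Ma|\nabla V_0|^2 .$$
Expanding the square, we find $a_\delta(V-V_0,V-V_0)\to0$. Since $V$ is a flex, $[q]\cdot[V]=0$ on base edges. Therefore
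$$\delta^2e_{ij}(V_0)=[q]\cdot[V_0-V]-[Z]\cdot[V_0],$$
and $\sum\delta^2w_{ij}e_{ij}(V_0)^2\to0$. By Lemmas \ref{fv}(4) and \ref{push}(3) we get $V_0\in\g_\Gamma(X)$. Hence $V_0=0$, a contradiction.

{\bf Step 4: the blocks.} Fix a small $\delta$ and apply Proposition \ref{obtuse} to $\mathcal N_0$. Choose coordinates in which a given cube is $[0,\lambda]^m\times\{0\}$. Near it the new net consists of $2^{m-1}$ bundles, indexed by $\omega=(\omega_2,\dots,\omega_m)\in\{0,1\}^{m-1}$. Their strands are disjoint graphs over $x_1$, close to the line $(x_1,\lambda\omega,0)$.

For each $x_1$ choose in bundle $\omega$ a strand maximizing $\ell_\omega(x)=\sum_{j=2}^m(-1)^{\omega_j}x_j$. We can divide $[0,\lambda]$ into finitely many intervals on which all these choices are constant. Shorten the intervals slightly so that they are disjoint. Over each of them, let $\Phi$ interpolate the chosen strands affinely in $x_2,\dots,x_m$. Then $\Phi$ preserves $x_1$ and is as close to the inclusion in $C^1$ as we wish. On each slice $x_1={\rm const}$ of its image, $\ell_\omega$ has a strict minimum at the corner $\omega$. Hence the other strands of that bundle miss the image. So $\Phi$ is an $\eta$-block, and (1) and (2) hold if all errors are small enough.
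\end{proof}

\section{Approximate Solutions and the Projected Problem}\label{s5}

We pass to $\Omega_\ve=\Omega/\ve$, and call $d_\ve(x)=\dist(x,\partial\Omega_\ve)$ the {\em depth} of $x$. Put
$$\kappa=\min\{p-1,1\},\qquad\Lambda=\frac{30N}\kappa,\qquad L=\Lambda|\log\ve|,\qquad \F(z)=\frac{\Psi(|z|)}{\Psi(L)}\,\frac z{|z|}.$$
Fix a constant $C_1$. A finite set $\{P_i\}\subset\Omega_\ve$ is {\em admissible} if $|P_i-P_j|\ge L-C_1$ for $i\ne j$, and if all its points have depth at least $3L/2-C_1$, except for some {\em end points}. These have depth within $C_1$ of $L/2$ and are at least $10L$ apart. The {\em image} $P_i^*$ of an end point is its reflection in the nearest point of $\partial\Omega_\ve$. Sums marked $\sum^*$ include the images.

Write $U_i=U(\cdot-P_i)$ and $\zeta_i=(\chi\nabla U)(\cdot-P_i)$, where $\chi\ge0$ is a nonzero radial cut-off function supported in the unit ball. Define $\gamma>0$ by $\int\chi\,\nabla U\otimes\nabla U=\gamma I$.

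\begin{prop}\label{red}
For small $\ve$ and every admissible set there are a function $u$ and vectors $c_i\in\R^N$, depending continuously on the points, such that
\begin{equation}\label{proj}
\Delta u-u+u_+^p=-\frac{\Psi(L)}\gamma\sum c_i\cdot\zeta_i\ \mbox{ in }\Omega_\ve,\qquad\partial_\n u=0\ \mbox{ on }\partial\Omega_\ve ,
\end{equation}
and $\|u-\sum U_i\|_{C^1}\le\ve$. Moreover,
\begin{equation}\label{force}
c_i=\sideset{}{^*}\sum_{0<|P_j-P_i|\le1.2L}\F(P_j-P_i)+
\begin{cases}O(\ve^{3/4})&\mbox{at end points},\\ O(\ve^{5N})&\mbox{at the other points}.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: the boundary correction.} Let $W=\sum^*U_j+\psi$, where $\Delta\psi=\psi$ in $\Omega_\ve$ and $\partial_\n W=0$. For an end point, the normal derivative of $U_i+U(\cdot-P_i^*)$ vanishes on the tangent plane at the nearest boundary point. Within distance $2L$ of that point, $\partial\Omega_\ve$ differs from this plane by $O(\ve L^2)$ in $C^1$. All other contributions to the normal derivative are $O(L^Ce^{-3L/2})$. So $|\partial_\n\psi|\le C\ve L^2e^{-L/2}$. Compare $\psi$ with the supersolution $\exp(-(1-C\ve)d_\ve)$, where $d_\ve$ is smoothly truncated at depth of order $1/\ve$. This gives
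\begin{equation}\label{psi}
|\psi|\le C\ve L^2\exp\big(-L/2-\min\{d_\ve,3L\}\big).
\end{equation}
If $P_i$ is the point or image nearest to $x$, and $r=|x-P_i|$, it follows that
\begin{equation}\label{tail}
\sideset{}{^*}\sum_{j\ne i}U_j(x)+|\psi(x)|\le L^Ce^{-\max\{L/2,\,L-r\}}.
\end{equation}
Since $\kappa r+\max\{L/2,L-r\}\ge(1+\kappa)L/2$, the error of $W$ satisfies
$$\|\Delta W-W+W_+^p\|_\infty=\Big\|W_+^p-\sideset{}{^*}\sum U_j^p\Big\|_\infty\le L^Ce^{-(1+\kappa)L/2}.$$

{\bf Step 2: the nonlinear problem.} Write $u=W+\phi$ with $\int\phi\,\zeta_i=0$ for all $i$. The nonlinear remainder has Lipschitz constant $O(\|\phi\|_\infty^\kappa)$ in $L^\infty$. Lemma \ref{linear} and the contraction principle give a solution of \eqref{proj}, continuous in the points, with
$$\|\phi\|_{C^1}\le L^Ce^{-(1+\kappa)L/2}.$$
The $C^1$ bound in the statement follows.

{\bf Step 3: the projections.} Let $B_i$ be the ball of radius $L/2-C_1$ about $P_i$. For bounded $A>0$ and bounded $t$,
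$$|(A+t)_+^p-A^p-pA^{p-1}t|\le CA^{\kappa-1}t^2 .$$
So in $B_i$ the left side of \eqref{proj} equals
$$(\Delta-1+pU_i^{p-1})\phi-\sideset{}{^*}\sum_{j\ne i}U_j^p+O\big(U_i^{\kappa-1}|u-U_i|^2\big)+pU_i^{p-1}\psi+pU_i^{p-1}\sideset{}{^*}\sum_{j\ne i}U_j .$$
Multiply by $\nabla U_i=O(U_i)$ and integrate over $B_i$. The right side of \eqref{proj} gives $-\Psi(L)c_i$.

The first term above leaves only an integral over $\partial B_i$. By Step 2 and \eqref{tail}, each of the first three terms contributes $O(L^Ce^{-(1+\kappa/2)L})$. By \eqref{psi}, the fourth contributes $O(\ve L^2e^{-L})$ at end points and $O(e^{-2L})$ elsewhere. In the fifth we may integrate over $\R^N$, with error $O(L^Ce^{-(1+\kappa/2)L})$, because $U_i^pU_j\le CU_i^{\kappa}e^{-|P_i-P_j|}$. Finally,
$$\int_{\R^N}U_j\,\nabla(U_i^p)=-\Psi(L)\,\F(P_j-P_i),$$
and the terms with $|P_j-P_i|>1.2L$ add up to $O(L^Ce^{-1.2L})$. Divide by $\Psi(L)$ and use $e^{-\kappa L/5}=\ve^{6N}$ to obtain \eqref{force}.
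\end{proof}

\section{Solving the Reduced System: Proofs of Theorems \ref{main} and \ref{ni}}\label{s6}

Fix a rigid obtuse net with vertices $q^0$. Fix also either a nonempty finite family of disjoint $m$-dimensional $\eta$-blocks, $2\le m\le N$, or no blocks, in which case we put $m=1$. Constants may now depend on these data.

\subsection{Balancing a chain and balancing the vertices}

By \eqref{Psi}, for $L/2\le|z|\le2L$ the matrix $D\F(z)/|\F(z)|$ has eigenvalues $-1+o(1)$ and $1/|z|$. So $\F$ has a local inverse, and
\begin{equation}\label{inv}
|f|\,|D\F^{-1}(f)|+|f|^2|D^2\F^{-1}(f)|\le CL .
\end{equation}

\begin{lem}\label{chain}
Let $n\le1/\ve$, $z_0=(B-A)/n$ with $L/2\le|z_0|\le2L$, and $f_0=\F(z_0)$. Let loads $g_1,\dots,g_{n-1}$ with $|g_j|\le C\ve^4|f_0|$ be given. There is a chain $A=P_0,\dots,P_n=B$, continuous in the data, such that
$$\F(P_{j+1}-P_j)+\F(P_{j-1}-P_j)=g_j,\qquad|P_j-A-jz_0|\le\ve\qquad(0<j<n).$$
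\end{lem}

\begin{proof}
Set $P_{j+1}-P_j=\F^{-1}(f+g_1+\dots+g_j)$ for $0\le j<n$. We need the mean of these {\em bonds} to be $z_0$. The partial sums of the loads are $O(\ve^3|f_0|)$. By \eqref{inv} and the contraction principle there is a locally unique such $f$, and $|f-f_0|\le CL\ve^3|f_0|$. Each bond is then $z_0+O(L^2\ve^3)$.
\end{proof}

For a bar $e$ let $F_e$ be its force and $\ell_e(q)$ its length; for a stub, $\ell_e(q)=d(q_v)$. Choose $n_e\in\mathbb Z$ for edges and $n_e\in\mathbb Z+\frac12$ for stubs, so that
$$F_e^\ve(q):=\frac1{\Psi(L)}\Psi\Big(\frac{\ell_e(q)}{\ve n_e}\Big)\qquad\mbox{satisfies}\qquad F^\ve_e(q^0)=F_e+O(\ve L^2).$$
This is possible for {\em every} small $\ve$. Indeed, the required bond length is $L+O(1)$, and changing $n_e$ by one changes the bond length by $O(\ve L^2)$.

Let $R(q)=-\sum_eF_e^\ve(q)\nabla\ell_e(q)$. Its components are the resultants at the vertices when all chains are evenly spaced. Choose $\g'\subset\g$ which is mapped isomorphically onto $\g(q^0)$.

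\begin{lem}\label{vert}
For small $\ve$ and $|h_v|\le\ve^{1/2}$, the equation $R(q)-Y(q)=h$ has a solution $(q,Y)$, with $Y\in\g'$, which is continuous in $h$ and satisfies $|q-q^0|+|Y|\le CL\ve^{1/2}$.
\end{lem}

\begin{proof}
Since the net is balanced, $R(q^0)=O(\ve L^2)$. Moreover,
$$-DR(q^0)=H-J^tTJ+O(\ve L^2),\qquad H=\sum F_eD^2\ell_e(q^0),\qquad J=\big(D\ell_e(q^0)\big)_e .$$
Here $T$ is diagonal, and by \eqref{Psi} we have $T/L\to T_0=\mathrm{diag}(F_e/\ell_e)>0$. The matrices $H$ and $D^2\mathcal T$ agree on $\ker J$. So rigidity says that $\ker H\cap\ker J=\g(q^0)$. We claim that
\begin{equation}\label{gap}
|(H-J^tTJ)V|\ge cL^{-1}|V|\qquad\mbox{for }V\perp\g(q^0).
\end{equation}
Suppose instead that $|V|=1$ and $(H-J^tTJ)V=o(1/L)$ along a sequence. Let $V^\perp$ be the component of $V$ orthogonal to $\ker J$. Pairing with $V^\perp$ gives $|V^\perp|\le C/L$. Along a subsequence, $V\to V_0\in\ker J$ and $LV^\perp\to V_1$, with $HV_0=J^tT_0JV_1$. Pairing with $LV_0$ gives
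$$0=\lim L\,V\cdot HV_0=JV_1\cdot T_0JV_1 .$$
Hence $HV_0=0$. So the unit vector $V_0$ lies in $\g(q^0)$ and is orthogonal to it, which is absurd.

By \eqref{gap} and symmetry, the derivative of $R(q)-Y(q)$ at $(q^0,0)$ has an inverse of norm $O(L)$. The second derivatives are $O(L^2)$ within distance $1/L$. The contraction principle finishes the proof.
\end{proof}

\subsection{Solutions attached to a net}

\begin{prop}\label{real}
For every small $\ve$, problem \eqref{P} has a solution whose spike set $\mathcal P_\ve$ converges in the Hausdorff distance to the union of the bars and the blocks. Put $c_m^{-1}=(10m\Lambda)^{m-1}(\Lambda+5m-5)$. Then $(\ve|\log\ve|)^m\sum\delta_P$ converges to $c_m\sum\Phi_*(|\partial_m\Phi|\,dx)$ if $m\ge2$, and to $c_1$ times the length measure of the net if $m=1$.
\end{prop}

\begin{proof}
We define a family of admissible sets, with parameters $h$, $\xi$ and $g$ in a product of closed balls.

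{\bf Step 1: the chains of level $1$.} For $|h_v|\le\ve^{1/2}$ take $(q,Y)$ from Lemma \ref{vert}, and put a point at each $q_v/\ve$. Along each edge $e$ put a chain with $n_e$ bonds.

For the stub $e$ at $v$ write $n_e=n+\frac12$, and take a parameter $\xi_v\in\R^N$ with $|\xi_v|\le\ve^{2/3}$. Let $A'=(q_v+\xi_v)/\ve$. Let $B_v$ be the point of depth $d_\ve(A')/(2n+1)$ on the normal segment from $A'$ to $\partial\Omega_\ve$. It will be an end point, and $B_v^*-B_v=(B_v-A')/n$. Put a chain with $n$ bonds from $q_v/\ve$ to $B_v$. Its mean bond is
\begin{equation}\label{stub}
z_v=B_v^*-B_v+\frac{\xi_v}{\ve n},\qquad\mbox{where }\ve n\mbox{ is comparable to }1/L.
\end{equation}
All these chains are given by Lemma \ref{chain}, with loads $|g_i|\le\ve^4$ as parameters.

{\bf Step 2: the chains of higher level.} The corners of a block $\Phi$ are convex combinations of the ends of edges. Keeping the coefficients and replacing $q^0$ by $q$ defines a map $\Phi_q$, affine in each variable. It is within $O(L\ve^{1/2})$ of $\Phi$ in $C^1$.

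Divide $[0,\lambda_j]$ into $\lfloor\lambda_j/(10m\ve L)\rfloor$ equal parts. A {\em line of level $l$} is a segment crossing $\mathcal B$ parallel to the $l$-th axis, with $x_j$ an interior division point for $j<l$, and $x_j\in\{0,\lambda_j\}$ for $j>l$. Each line of level $l\ge2$ ends on two lines of level $l-1$. Lines that do not meet in this way are at least $10m\ve L$ apart.

The images under $\Phi_q/\ve$ of the lines of level $1$ already carry chains. We proceed by induction on $l=2,\dots,m$. For each line of level $l$, select on the two chains of level $l-1$ the points nearest to the images of its ends. Join them by a chain whose bond length is as near as possible to
$$L_l=L+5(l-1)|\log\ve|\le\tfrac76L .$$
The indices of the selected points and the numbers of bonds are chosen with all parameters equal to zero, and are then kept fixed. For all parameter values the bond length is $L_l+o(1)$. So the force in the chain is comparable to $\ve^{5(l-1)}$. We use Lemma \ref{chain} with loads $|g_i|\le\ve^{5l-1}$ as parameters. Since $\Phi_q$ is affine along lines, induction shows that each chain of level $l$ stays within distance $lL$ of the image of its line.

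The resulting set is admissible, for a suitable $C_1$. Moreover, points at distance at most $1.2L$ are consecutive in a chain, or are an end point and its image. To see this, note that chains with a common point meet at an angle of at least $80^\circ$, and $2\sin40^\circ>1.2$. Other chains attached to one block are at least $9mL-2mL$ apart. All remaining pairs of chains are at distance at least $c/\ve$.

{\bf Step 3: the fixed point.} Apply Proposition \ref{red}. We seek parameters such that $c_v=Y(q_v)$ at the vertices and $c_i=0$ at all other points.

At an interior point of a chain of level $l$, at most one chain of level $l+1$ is attached. So \eqref{force} gives
$$c_i=g_i+O(\ve^{5l}).$$
At a vertex, \eqref{force}, \eqref{stub} and Lemma \ref{chain} give
$$c_v-Y(q_v)=R_v(q)-Y(q_v)+O(L\ve^{2/3})=h_v+O(L\ve^{2/3}).$$
At the end point $B_v$ the multiplier is $\F(B_v^*-B_v)-\F(z_v)+r_v$, with $r_v=O(\ve^{3/4})$. By \eqref{stub} it vanishes if
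$$\xi_v=\ve n\Big[\F^{-1}\big(\F(B_v^*-B_v)+r_v\big)-(B_v^*-B_v)\Big].$$
By \eqref{inv} the right side is $O(\ve^{3/4})$.

Thus each equation sets one parameter equal to a continuous function of all the parameters, with values well inside the ball of that parameter. Brouwer's theorem gives a solution.

{\bf Step 4: conclusion.} The field $Y(\ve x)$ is a Killing field tangent to $\partial\Omega_\ve$. Hence the left side of \eqref{proj} is orthogonal to $Y(\ve x)\cdot\nabla u$. Since $u$ is close to $\sum U_i$ in $C^1$, this gives
$$\sum_vY(q_v)\cdot\big(Y(q_v)+o(1)|Y|\big)=0.$$
So $Y=0$ and all $c_i$ vanish. By the maximum principle $u>0$. Thus $u(y/\ve)$ solves \eqref{P}, and we take $\mathcal P_\ve=\{\ve P_i\}$.

It remains to prove the decay in \eqref{shape}. Outside balls of a fixed radius about the $P_i$ we have $\Delta u\ge u/2$. Choose a smooth $0\le\chi_0\le1$ on $[0,\infty)$ with $\chi_0'(0)=-1$ and $\chi_0=0$ on $[2,\infty)$. For a small $\alpha=\alpha(N)>0$, the function
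$$\bar u=\big(1+2\alpha\chi_0(d_\ve)\big)\sum e^{-\alpha|x-P_i|}$$
satisfies $\Delta\bar u\le\bar u/2$ outside these balls and $\partial_\n\bar u\le0$ on $\partial\Omega_\ve$. Hence $u\le C(N,p)\bar u$. As the $P_i$ are separated, this gives \eqref{shape}.

The Hausdorff convergence is clear from the construction. The chains of level $l$ contain $O((\ve L)^{-l})$ points, so only level $m$ contributes to the limit measure. Its lines have spacing $(10m+o(1))\ve L$ in each of the first $m-1$ variables, and its points have spacing $\ve(L_m+o(1))$. This gives the stated limit.
\end{proof}

\subsection{Proofs of the theorems}

\noindent{\bf Proof of Theorem \ref{main}:} If $k=1$, then $\Gamma$ is a segment. Regard it as an obtuse net with one edge and two short stubs, all of force $1$. A Jacobi flex extends to an affine field $V$ on $\Gamma$, normal to $\Gamma$. At each anchor it satisfies $V'=(D^2d)V$, with the derivative taken inward. Along a normal line $(D^2d)'=-(D^2d)^2$, so this relation persists up to $\partial\Omega$. Hence $V$ solves \eqref{flex}, and the net is rigid by (A2). Proposition \ref{real} gives the theorem.

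Now let $k\ge2$, and let $j$ be a large integer. Choose $\rho\le1/j$ in Lemma \ref{push} so small that $X$ is within $1/j$ of the inclusion in $C^1$. By a Vitali covering, inscribe in the interior of $X(M)$ finitely many small, disjoint, nearly regular $k$-simplices contained in $\{d>\rho\}$. We can arrange that they lie within $C/j$ of $\Gamma$, and that $\sum\mathcal H^k|_\Sigma$ is within $C/j$ of $\mathcal H^k|_\Gamma$.

Apply Propositions \ref{nets} and \ref{real} with $m=k$ and $\eta=1/j$. We get $\ve_j>0$ and, for every $\ve<\ve_j$, a solution satisfying \eqref{shape}. Its spike set and normalized counting measure are within $C/j$ of $\Gamma$ and of $c_k\mathcal H^k|_\Gamma$, with $C$ independent of $j$. We may assume that $\ve_j$ decreases to $0$. For $\ve_{j+1}\le\ve<\ve_j$ take the solution given by the $j$-th net. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{ni}:} By Lemma \ref{examples}(3), $\Gamma=\overline\Omega$ satisfies (A1) and (A2). So Section \ref{s4} applies to it, with $N$ in place of $k$. If $k=1$, use Proposition \ref{nets} with no simplices. If $k\ge2$, use it with one small $k$-simplex, and keep one of the resulting blocks. Let $\Gamma^*$ be the union of the net and, if $k\ge2$, this block. Proposition \ref{real} with $m=k$ gives the result. \qed

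\appendix
\section{A Linear Model Problem}

We keep the notation of Section \ref{s5}. The following estimate is of a standard kind; compare \cite{LNW}.

\begin{lem}\label{linear}
For small $\ve$, every admissible set and every $f\in L^\infty(\Omega_\ve)$, there is a unique solution $(\phi,\hat c_i)$ of
$$\Delta\phi-\phi+pW_+^{p-1}\phi=f+\sum\hat c_i\cdot\zeta_i\ \mbox{ in }\Omega_\ve,\qquad\partial_\n\phi=0\ \mbox{ on }\partial\Omega_\ve,\qquad\int\phi\,\zeta_i=0 .$$
It satisfies $\|\phi\|_{C^1}+\max|\hat c_i|\le C\|f\|_\infty$, with $C$ independent of $\ve$ and of the points.
\end{lem}

\begin{proof}
Test the equation with $\nabla U_i$, cut off at distance $L/4$ from $P_i$. By \eqref{tail},
$$|\hat c_i|\le C\|f\|_\infty+o(1)\|\phi\|_\infty,\qquad\mbox{uniformly in }i.$$
Suppose that $\ve\to0$, $\|\phi\|_\infty=1$ and $\|f\|_\infty\to0$. The maximum principle for $1-\Delta$ gives $1\le\|pW_+^{p-1}\phi\|_\infty+o(1)$. So $|\phi|\ge c$ at a point within bounded distance of some $P_i$. After translation by $P_i$, a subsequence converges to a nonzero bounded solution of $\Delta\phi-\phi+pU^{p-1}\phi=0$ in $\R^N$ with $\int\phi\,\chi\nabla U=0$. This contradicts the non-degeneracy of $U$.

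The $C^1$ bound follows from local elliptic estimates. Existence follows from uniqueness by the Fredholm alternative.
\end{proof}

\end{document}
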